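\documentclass[preprint,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,hyperref}

\def\veps{\varepsilon}
\def\x{{\rm x}}
\def\y{{\rm y}}
\def\s{{\rm s}}
\def\e{{\rm e}}
\def\b{{\rm b}}
\newcommand{\sbar}{\mathfrak{s}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Completing the Linear Theory of General Relativistic Viscous Fluids: Causality in Every State}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Close to equilibrium, the matter-space action for dissipative fluids can reproduce the Cattaneo-type equations of M\"uller, Israel and Stewart. The usual non-linear versions of these equations are causal only when the viscous stresses obey additional inequalities. We show that this restriction can be removed without changing the linear physics. We start from any smooth equation of state with a real sound speed bounded away from that of light, and any shear and bulk viscosities and relaxation times that strictly satisfy the linear causality bound. From these we construct a non-linear matter-space model which is symmetric hyperbolic and causal in every state, also when coupled to the Einstein equations. The model obeys the second law exactly, satisfies the dominant energy condition, and linearizes to the prescribed equations. The linear bound is therefore the only obstruction, up to the case of equality. For a large family of relaxation times the model is given in closed form. In the conformal case it is causal for every shear stress that strictly satisfies the dominant energy condition. Causality and the second law extend to any number of viscous fluids coupled by resistive forces, in the absence of entrainment.
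\end{abstract}

\maketitle

\section{Introduction}

A relativistic model of viscosity has to meet two requirements of very different origin. Signals must stay inside the light cone, and entropy must not decrease. It is well understood how to arrange both for small departures from equilibrium. Heavy-ion collisions and neutron star mergers, however, drive matter far from equilibrium, and there the matter is much less settled.

The first-order theories of Eckart and of Landau and Lifshitz are acausal and unstable \cite{HL85}. M\"uller, Israel and Stewart (MIS) \cite{Muller,IS} addressed this by letting the viscous stresses relax over a finite time. The resulting equations are linearly stable and causal if the relaxation times are long enough \cite{HL83}. Other routes lead to divergence-type theories \cite{GL}, which can be made causal in a neighbourhood of equilibrium, and to first-order theories in general frames \cite{Kovtun,BDN}, which are causal but satisfy the second law only to the order of the gradient expansion.

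Away from equilibrium, the characteristic speeds of MIS theory depend on the stresses. Bemfica et al.\ \cite{BDHNR} derived inequalities that the stresses must obey, and these turn out to be violated in simulations \cite{Plumberg}. Cordeiro et al.\ \cite{Cordeiro} have recently obtained necessary and sufficient conditions for a broad class of such theories, along with sufficient conditions for well-posedness. These results identify the causal states, but do not keep the fluid among them. Chiu et al.\ \cite{Chiu} impose the necessary conditions through a resummation that caps the stresses. The closest result to the present one is due to Gavassino \cite{Gavassino}, who found models that are causal, symmetric hyperbolic and consistent with the second law in all of their states. These models have bulk viscosity only, and a polytropic pressure that does not depend on temperature. We are not aware of a corresponding result with shear viscosity.

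A separate line of work starts from the matter-space action of Andersson and Comer \cite{AC}. Celora, Andersson and Comer \cite{CAC} linearized this model and showed that an exponential memory kernel leads to Cattaneo-type equations for the bulk and shear stresses. In their treatment causality is inherited from linear MIS theory. The entropy production has no definite sign, and the second law is recovered when the relaxation time is short compared with the time-scale of the flow. The later development of the action in \cite{CACH} also establishes the second law only in a limit.

Our goal is to take the step opposite to that of \cite{CAC}. We start from the linear equations, with arbitrary coefficients, and ask whether they are the limit of a non-linear model that is causal and thermodynamically consistent in \emph{every} state. We find that they are, as soon as they are strictly causal themselves. No cap on the strain and no singular transport coefficient is needed.

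Several ingredients are borrowed. Describing viscosity through a relaxing reference metric goes back to Maxwell, Eckart \cite{Eckart48} and Oldroyd \cite{Oldroyd}, and relativistic versions have been developed in \cite{FS,RPDF}. The use of convexity in the minors of the deformation \cite{Ball} and of null Lagrangians to obtain hyperbolicity is standard in elasticity. See \cite{BS,LeFloch} for the relativistic case, where subluminal wave speeds are an additional requirement, and Boyaval \cite{Boyaval} for Newtonian Maxwell fluids. One limiting member of our family of energies is the stiff ultrarigid solid of Karlovini and Samuelsson \cite{KS} (see also \cite{Natario}). What is new is an energy that is hyperbolic and subluminal at all strains while relaxing to an arbitrary equation of state, and the proof that it can be matched to any strictly causal linear response.

In Sec.~\ref{sec:setup} we set up the model and state the result. In Sec.~\ref{sec:hyp} we reduce causality and well-posedness to two algebraic conditions on the energy. In Sec.~\ref{sec:explicit} we give an explicit energy that meets them in every state, and in Sec.~\ref{sec:match} we adjust it to arbitrary relaxation times. In Sec.~\ref{sec:compare} we recover the equations of \cite{CAC}, and work out the conformal fluid and the multi-fluid extension.

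Regarding notation, $a,b,\dots$ are spacetime indices, $A,B,\dots$ are matter-space indices, $i,j,\dots$ refer to an orthonormal basis of the fluid rest space, and $\x,\y$ label fluids. The signature is $(-,+,+,+)$ and $\perp_{ab}=g_{ab}+u_au_b$. The derivatives $D_a$ and $\dot{(\;)}=u^a\nabla_a$ are understood to be projected orthogonally to $u^a$ on all free indices. We write $D_au_b=\sigma_{ab}+\varpi_{ab}+\frac13\theta\perp_{ab}$, and angle brackets denote the symmetric trace-free part.

\section{Action-based approach with internal variables}\label{sec:setup}

\subsection{The Matter Space and the Stress Tensor}

As in \cite{CQ,AC}, the worldlines are labelled by three scalars $X^A$. We define
\begin{equation}
\Psi^A_a=\nabla_aX^A\;,\qquad g^{AB}=g^{ab}\Psi^A_a\Psi^B_b\;,
\end{equation}
with $g^{AB}$ positive definite, and $u^a$ is the future unit vector with $u^a\Psi^A_a=0$. We choose the labels so that the particle three-form has unit components. Then $n=(\det g^{AB})^{1/2}$ and $\nabla_a(nu^a)=0$. The vectors $F^a_A$ orthogonal to $u^a$ with $\Psi^A_aF^a_B=\delta^A_B$ form the deformation gradient, and $n=1/|\det F|$.

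Instead of a memory kernel, each fluid element carries the internal variables
\begin{equation}
z=(\sbar,\nu,h^{AB})\;.
\end{equation}
Here $\sbar$ is the entropy per particle, $\nu>0$ is a reference density, and $h^{AB}$ is a positive definite symmetric matrix with unit determinant. The departure from local equilibrium is measured by
\begin{equation}\label{eq:strain}
y=\ln\frac{n}{\nu}\;,\qquad C^{ab}=n^{2/3}h^{AB}F^a_AF^b_B=\big(e^{2E}\big)^{ab}\;.
\end{equation}
Since $\det C=1$ on the rest space, $E$ is symmetric and trace-free. We write $x=(y,E)$ and $|x|^2=y^2+\tr E^2$. A \emph{state} is a choice of $u^a$, $n>0$, $\sbar>\sbar_0$ and $x$, where $\sbar_0\geq-\infty$ is fixed by the equation of state. There is no restriction on $x$.

The Lagrangian is $\Lambda=-\veps$, where $\veps(n,\sbar,y,E)$ is smooth and isotropic. We also regard the energy per particle, $e=\veps/n$, as a function of $F$ and $z$. Varying the metric at fixed $X^A$ and $z$ gives the stress-energy tensor of an elastic medium \cite{CQ,BS},
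\begin{equation}\label{eq:T}
T^{ab}=\veps u^au^b+P^{ab}\;,\qquad P_i{}^j=-nF^j_A\frac{\partial e}{\partial F^i_A}\;.
\end{equation}
Displacing the worldlines together with their internal variables, $\Delta X^A=\Delta z=0$, gives $\nabla_bT^{ab}=0$. In terms of the variables (\ref{eq:strain}),
\begin{equation}\label{eq:P}
P^{ab}=\Big(n\frac{\partial\veps}{\partial n}-\veps+\chi\Big)\perp^{ab}+\chi^{ab}\;,\qquad
\chi=\frac{\partial\veps}{\partial y}\;,\qquad \chi^{ab}=-\frac{\partial\veps}{\partial E_{ab}}\;.
\end{equation}
The shear stress $\chi^{ab}$ is trace-free, and it commutes with $C^{ab}$ by isotropy. The temperature is defined by $nT=\partial\veps/\partial\sbar$.

\subsection{Relaxation and the Second Law}

The action does not say how $\nu$ and $h^{AB}$ evolve. We close the system with the constitutive laws
\begin{equation}\label{eq:relax}
\dot\nu=\frac{\nu\chi}{\zeta}\;,\qquad
\dot h^{AB}=\frac{n^{-2/3}}{\eta}\,\Psi^A_a\Psi^B_b\,\chi^a{}_cC^{cb}\;,
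\end{equation}
where $\eta$ and $\zeta$ are smooth positive functions of $(n,\sbar)$. The second equation preserves the symmetry of $h^{AB}$, and it preserves the determinant because $\chi^a{}_a=0$. Since $\dot F^a_A=F^b_AD_bu^a$, the spacetime form of these laws is
\begin{equation}\label{eq:relaxST}
\dot y=-\theta-\frac{\chi}{\zeta}\;,\qquad
\dot C^{ab}=2C^{c(a}\big(\sigma_c{}^{b)}+\varpi_c{}^{b)}\big)+\frac1\eta\chi^a{}_cC^{cb}\;.
\end{equation}
The chain rule now gives
\begin{equation}
\dot\veps=-\veps\theta-P^{ab}D_au_b+nT\dot\sbar-\frac{\chi^2}{\zeta}-\frac{\chi_{ab}\chi^{ab}}{2\eta}\;.
\end{equation}
Hence the energy equation, $u_a\nabla_bT^{ab}=0$, is equivalent to
\begin{equation}\label{eq:second}
T\Gamma_\s\equiv T\,\nabla_a(n\sbar u^a)=\frac{\chi^2}{\zeta}+\frac{\chi_{ab}\chi^{ab}}{2\eta}\;.
\end{equation}
No expansion has been made. The second law holds wherever $T>0$.

\subsection{Statement of the Result}\label{sec:statement}

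The first input is an equilibrium equation of state $\veps_\e(n,\sbar)$, smooth for $n>0$ and $\sbar>\sbar_0$. With $w=n\,\partial_n\veps_\e$, $p=w-\veps_\e$ and $c_\s^2=n^2\partial_n^2\veps_\e/w$, we assume that
\begin{equation}\label{eq:eos}
\veps_\e>0\;,\quad w>0\;,\quad \partial_\sbar\veps_\e>0\;,\quad
\lim_{\sbar\to\infty}\veps_\e=\infty\;,\quad c_\s^2\geq0\;,\quad \sup c_\s^2<1\;.
\end{equation}
Matter at zero chemical potential is included, by taking $\veps_\e$ to depend only on the entropy density $n\sbar$.

The second input consists of smooth positive functions $\eta,\zeta,t_\s,t_\b$ of $(n,\sbar)$. They define the linear equations\footnote{Our $2\eta$ corresponds to the $\eta$ in the Cattaneo equations of \cite{CAC}.}
\begin{equation}\label{eq:cattaneo}
t_\b\dot\chi+\chi=-\zeta\theta\;,\qquad t_\s\dot\chi_{ab}+\chi_{ab}=-2\eta\sigma_{ab}\;.
\end{equation}
In terms of the moduli $K=\zeta/t_\b$ and $G=\eta/t_\s$, we assume that
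\begin{equation}\label{eq:linear}
c_\s^2+\frac{K+\frac43G}{w}<1\qquad\text{for all }(n,\sbar)\;.
\end{equation}

We will show that, \emph{given (\ref{eq:eos}) and (\ref{eq:linear}), there is a smooth energy $\veps(n,\sbar,y,E)$ for which the model has the following properties.}
\begin{enumerate}
\item[(a)] \emph{In every state the field equations are causal, and symmetric hyperbolic with respect to every spacelike hypersurface. The initial value problem is locally well-posed, on a fixed background or coupled to the Einstein equations.}
\item[(b)] \emph{In every state $T>0$, so that $\Gamma_\s\geq0$. At $x=0$ we have $\veps=\veps_\e$ and $\Gamma_\s=0$, while $\veps>\veps_\e$ and $\Gamma_\s>0$ for $x\neq0$.}
\item[(c)] \emph{In every state the eigenvalues $p_i$ of $P^{ab}$ satisfy $|p_i|<\veps$.}
\item[(d)] \emph{Along any worldline segment on which $\int|D_au_b|\,d\tau$ is finite, the variables $n$, $\sbar$ and $|x|$ stay in a compact subset of their range.}
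\item[(e)] \emph{Linearization about a non-rotating equilibrium gives (\ref{eq:cattaneo}), with the prescribed coefficients.}
\end{enumerate}
The left-hand side of (\ref{eq:linear}) is the squared speed of longitudinal wave fronts in the linear theory \cite{HL83}, as we recover in Eq.~(\ref{eq:rankone}) below. If it exceeds unity anywhere, no model with property (e) is causal. The hypothesis is therefore sharp, apart from the case of equality.

\section{Causality far from equilibrium}\label{sec:hyp}

\subsection{Two Conditions on the Energy}

Let $L$ be a $3\times3$ matrix acting on the rest space. We introduce the quadratic forms
\begin{equation}\label{eq:forms}
\Q(L)=n\frac{d^2}{dt^2}\,e\big((1+tL)F,z\big)\Big|_{t=0}\;,\qquad \N(L)=(\tr L)^2-\tr L^2\;,
\end{equation}
and the inertia tensor $M^{ab}=\veps\perp^{ab}+P^{ab}$. The two conditions are:
\begin{enumerate}
\item[(H)] there is a number $\lambda$ for which $\Q+\lambda\N$ is positive definite;
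\item[(C)] $\Q(v\otimes k)\leq|k|^2M(v,v)$ for all spatial vectors $v$ and $k$.
\end{enumerate}
Since $\N(v\otimes k)=0$, they imply that $M$ is positive definite. If (H) holds in every state, then $\lambda$ can be chosen as a smooth function of $(g^{AB},z)$. Indeed, a value that works at one point works nearby, and the admissible values at each point form an interval, so a partition of unity applies. We fix such a function and write $\tilde\Q=\Q+\lambda\N$.

We now show that (H) and (C), together with $T>0$, imply property (a).

\subsection{The Symmetric Hyperbolic Form}

We take as unknowns $U=(\Psi^A_a,z)$, with the twelve components of $\Psi^A_a$ treated as independent and $h^{AB}$ described by five coordinates. For any vector $Y$, define a spatial vector $v_Y$ and a matrix $L_Y$ by
\begin{equation}
v_Y=\nabla_Yu\;,\qquad \perp\!\nabla_YF_A=L_YF_A\;.
\end{equation}
Differentiating $\Psi^A(u)=0$ and $\Psi^A(F_B)=\delta^A_B$, we find
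\begin{equation}
(\nabla_Y\Psi^A)(u)=-\Psi^A(v_Y)\;,\qquad (\nabla_Y\Psi^A)(Y')=-\Psi^A(L_YY')
\end{equation}
for spatial $Y'$. Thus $(v_Y,L_Y)$ is an invertible linear function of $\nabla_Y\Psi^A$. Let the subscripts $0$ and $j$ stand for $Y=u$ and for the spatial basis vectors. The condition $d\Psi^A=0$ then splits into an evolution equation and a constraint,
\begin{equation}\label{eq:closed}
(L_0)^i{}_j=(v_j)^i\;,\qquad (L_j)^i{}_k=(L_k)^i{}_j\;.
\end{equation}

The spatial projection of $\nabla_bT^{ab}=0$ is $M_{ij}v_0^j+D_jP_i{}^j=0$. Because $\nabla_Yn=-n\tr L_Y$, the constraint gives $D_j(nF^j_A)=0$. It follows from (\ref{eq:T}) that
\begin{equation}
D_jP_i{}^j=-nF^j_AD_j\frac{\partial e}{\partial F^i_A}=-\big(\Q L_j+\mathcal B\,\nabla_jz\big)_i{}^j\;,\qquad
\mathcal B_i{}^j=nF^j_A\frac{\partial^2e}{\partial F^i_A\partial z}\;.
\end{equation}
Here a quadratic form is identified with a symmetric linear map through the pairing $\langle\Sigma,L\rangle=\Sigma_i{}^jL^i{}_j$. In particular $(\N L)_i{}^j=\delta_i^j\tr L-L^j{}_i$, and the constraint implies $(\N L_j)_i{}^j=0$. We may therefore replace $\Q$ by $\tilde\Q$.

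The gradients of $z$ in the momentum equation are absorbed by defining
\begin{equation}
\Sigma_Y=\tilde\Q L_Y+\mathcal B\,\nabla_Yz\;.
\end{equation}
Equations (\ref{eq:relax}) and (\ref{eq:second}) have the form $\dot z=S$, where $S$ is a smooth function of the fields and contains no derivatives. The full system becomes
\begin{subequations}\label{eq:system}
\begin{align}
M_{ij}v_0^j-(\Sigma_j)_i{}^j&=0\;,\\
(\tilde\Q^{-1}\Sigma_0)^i{}_j-(v_j)^i&=(\tilde\Q^{-1}\mathcal BS)^i{}_j\;,\\
\nabla_0z&=S\;.
\end{align}
\end{subequations}
With $W_a=(v_a,\Sigma_a,\nabla_az)$, the left-hand side is $\mathsf A^aW_a$, where the matrices $\mathsf A^a$ are symmetric. For a covector $\xi_a$ with $\omega=u^a\xi_a$ and spatial part $k$, the associated quadratic form on $W=(v,\Sigma,\delta z)$ is
\begin{equation}\label{eq:symbol}
\xi_a\mathsf A^a(W,W)=\omega\Big[M(v,v)+\langle\Sigma,\tilde\Q^{-1}\Sigma\rangle+|\delta z|^2\Big]-2\langle\Sigma,v\otimes k\rangle\;.
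\end{equation}
The Cauchy--Schwarz inequality and (C) give
\begin{equation}
2|\langle\Sigma,v\otimes k\rangle|\leq2\langle\Sigma,\tilde\Q^{-1}\Sigma\rangle^{1/2}\,\Q(v\otimes k)^{1/2}
\leq|k|\Big[M(v,v)+\langle\Sigma,\tilde\Q^{-1}\Sigma\rangle\Big]\;.
\end{equation}
Hence (\ref{eq:symbol}) is positive definite whenever $\omega>|k|$. Finally, $W_a=\mathsf J\,\nabla_aU$ for a smooth invertible matrix $\mathsf J$ depending on $U$ and $g_{ab}$. Multiplying (\ref{eq:system}) by $\mathsf J^T$ gives a symmetric system for $U$, with matrices $\mathsf J^T\mathsf A^a\mathsf J$. This system is hyperbolic with respect to every spacelike hypersurface.

\subsection{The Initial Value Problem}

We use the standard theory of quasilinear symmetric hyperbolic systems with smooth coefficients \cite{Kato,FM}. Data of Sobolev regularity $s>5/2$, with values in a compact subset of the domain of hyperbolicity, have a unique local solution that depends continuously on the data. Smooth data give smooth solutions. Uniqueness holds in any lens-shaped region on whose bounding hypersurfaces the contracted symbol is definite. In our case all spacelike hypersurfaces qualify, so the solution at an event depends only on the data in its causal past.

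Let smooth data $(u^a,n,\sbar,y,C^{ab})$ be given on a spacelike slice. Locally, we can choose coordinates $X^A$ on the slice whose volume element is the pull-back of the particle three-form. Together with $\Psi^A(u)=0$, this fixes $\Psi^A$, and (\ref{eq:strain}) then fixes $\nu$ and $h^{AB}$. The last two equations in (\ref{eq:system}) imply the first relation in (\ref{eq:closed}), which says that $u^a(d\Psi^A)_{ab}=0$. Cartan's formula then gives $\mathcal L_u\,d\Psi^A=0$. Initially $d\Psi^A$ vanishes, since both its pull-back and its contraction with $u^a$ do. It therefore vanishes throughout, and a solution of (\ref{eq:system}) solves the original equations. Conversely, any solution in terms of the spacetime fields arises in this way, by transporting $X^A$ along the flow. The local solutions therefore agree on overlaps.

To include gravity, we take data that satisfy the Einstein constraints and work in harmonic coordinates. The reduced Einstein equations are a symmetric hyperbolic system for $(g_{ab},\partial_cg_{ab})$ \cite{FM}. Their source $T^{ab}$ contains no derivatives of $U$, while (\ref{eq:system}) contains $g_{ab}$ and $\partial_cg_{ab}$ only undifferentiated. The combined principal part is block diagonal, so the same theory applies. As usual, the harmonic condition propagates because $\nabla_bT^{ab}=0$. This establishes (a).

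Note that $\eta$ and $\zeta$ enter only through $S$. Causality does not rely on relaxation being fast enough to keep the stresses small.

\section{An energy that works in every state}\label{sec:explicit}

\subsection{The Model and its Equilibrium}

Choose $\gamma\in[4/3,2)$ such that $c_\s^2\leq\gamma-1$ everywhere, which is possible by (\ref{eq:eos}), and set $d=\gamma-4/3$. Choose constants $\alpha$ and $\beta$ with
\begin{equation}\label{eq:range}
\alpha>0\;,\qquad \beta>d\,\alpha\;,\qquad \beta+\tfrac43\alpha\leq2-\gamma\;.
\end{equation}
The model consists in evaluating the equilibrium equation of state at an effective density:
\begin{subequations}\label{eq:model}
\begin{align}
\veps&=\veps_\e(n_*,\sbar)\;,\qquad n_*=n\,\Phi^{1/\gamma}\;,\\
\Phi&=a_0+a_1e^{-\gamma y}+\tfrac13a_2\,e^{-dy}\tr C+a_3e^{(2-\gamma)y}\;,
\end{align}
\end{subequations}
with the weights
\begin{equation}
a_0=1-\frac{\beta+\frac43\alpha}{2-\gamma}\;,\quad
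a_1=\frac{\beta-d\alpha}{2}\;,\quad
a_2=\frac{3\gamma\alpha}{2}\;,\quad
a_3=\frac{\gamma(\beta+2d\alpha)}{2(2-\gamma)}\;.
\end{equation}
By (\ref{eq:range}), $a_0\geq0$ and the other weights are positive. Direct substitution shows that
\begin{equation}
\sum_{m=0}^3a_m=1\;,\qquad \gamma a_1+d\,a_2=(2-\gamma)a_3\;,\qquad \gamma^2a_1+d^2a_2+(2-\gamma)^2a_3=\gamma\beta\;.
\end{equation}
Using $\tr C=3+2\tr E^2+\mathcal O(|x|^3)$, we obtain $\Phi=1+\gamma(\frac12\beta y^2+\alpha\tr E^2)+\mathcal O(|x|^3)$, and so
\begin{equation}\label{eq:expand}
\veps=\veps_\e(n,\sbar)+\tfrac12\beta w\,y^2+\alpha w\tr E^2+\mathcal O(|x|^3)\;.
\end{equation}
We will see in Sec.~\ref{sec:cattaneo} that this corresponds to the moduli $K=\beta w$ and $G=\alpha w$.

For $x\neq0$, the function $t\mapsto\Phi(tx)$ is a non-constant sum of exponentials with non-negative coefficients. It is therefore strictly convex, and its derivative vanishes at $t=0$. Introducing
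\begin{equation}
\D=y\frac{\partial}{\partial y}+E_{ab}\frac{\partial}{\partial E_{ab}}\qquad\text{(at fixed $n$ and $\sbar$)}\;,
\end{equation}
we conclude that $\D\veps>0$ for $x\neq0$. Also, $nT=\partial_\sbar\veps_\e(n_*,\sbar)>0$. Since $\D\veps=y\chi-E_{ab}\chi^{ab}$, the stresses $\chi$ and $\chi^{ab}$ cannot both vanish when $x\neq0$. Integrating $\D\veps$ along a ray gives $\veps>\veps_\e$. This is property (b).

We note for later use that $\Phi\to\infty$ as $|x|\to\infty$. A bound on $\Phi$ bounds $y$, because $a_1,a_3>0$. It then bounds $\tr C$, and hence $E$, because $\det C=1$.

\subsection{Convexity Gives Hyperbolicity}

Conditions (H) and (C) refer to fixed $z$. By a unimodular linear change of labels we may take $h^{AB}=\delta^{AB}$. Define $B_A=nF_A$ and $B^2=\sum_A|B_A|^2=n^{4/3}\tr C$. Then
\begin{equation}\label{eq:Z}
n_*^\gamma=a_0n^\gamma+H\;,\qquad H=a_1\nu^\gamma+\tfrac13a_2\nu^{d}B^2+a_3\nu^{\gamma-2}n^2\;.
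\end{equation}
This defines $\veps$ as a function $\tilde\veps(n,B_A)$ of ten independent variables. The point of the construction is that this function is convex in $(n,B_A)$ and, at the same time, concave in $(n^2,B^2)$.

Write $H=a_1\nu^\gamma+|\mathbf Y|^2$, where $\mathbf Y$ is linear in $(n,B_A)$ and contains $B_A$ with a non-zero coefficient. Since $(\mathbf Y\cdot\delta\mathbf Y)^2\leq H|\delta\mathbf Y|^2$, the Hessian of $H^{1/\gamma}$ satisfies
\begin{equation}
\big(H^{1/\gamma}\big)''=\frac2\gamma H^{1/\gamma-2}\Big[H|\delta\mathbf Y|^2-2\Big(1-\frac1\gamma\Big)(\mathbf Y\cdot\delta\mathbf Y)^2\Big]
\geq\frac2\gamma\Big(\frac2\gamma-1\Big)H^{1/\gamma-1}|\delta\mathbf Y|^2\;.
\end{equation}
This is positive when $\delta B_A\neq0$, because $\gamma<2$. Now $n_*$ is the $\ell^\gamma$ norm of the pair $(a_0^{1/\gamma}n,H^{1/\gamma})$. This norm is convex, and has a positive derivative with respect to its second argument. Moreover, $\veps_\e$ is convex in the density, with a positive derivative. It follows that
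\begin{equation}\label{eq:convex}
\tilde\veps''[\delta n,\delta B]>0\qquad\text{whenever }\delta B\neq0\;.
\end{equation}

To relate this to $\Q$, write $e=V\tilde\veps(1/V,F_A/V)$ with $V=1/n$. As a function of independent variables $(V,F_A)$, this has Hessian $V\tilde\veps''[\delta n,\delta B]$, where $\delta n$ and $\delta B$ are the induced first-order variations. Its $V$-derivative is $-\tilde P$, where
\begin{equation}
\tilde P=n\frac{\partial\tilde\veps}{\partial n}+B_A\cdot\frac{\partial\tilde\veps}{\partial B_A}-\tilde\veps\;.
\end{equation}
Along $F\to(1+tL)F$, the volume is multiplied by $1+t\tr L+\frac12t^2\N(L)+\mathcal O(t^3)$. Therefore
\begin{equation}\label{eq:Qexplicit}
\Q(L)+\tilde P\,\N(L)=\tilde\veps''[\delta n,\delta B]\;,\qquad \delta n=-n\tr L\;,\quad \delta B_A=(L-\tr L)B_A\;.
\end{equation}
The matrix $L-\tr L$ has trace $-2\tr L$, so it vanishes only if $L=0$. Since the $B_A$ form a basis, (\ref{eq:convex}) shows that (H) holds with $\lambda=\tilde P$.

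\subsection{Concavity Gives Causality}

Let $f(Z)=\veps_\e(Z^{1/\gamma},\sbar)$. This function is positive and increasing. It is also concave, because
\begin{equation}
\frac{d\ln f'}{d\ln Z}=\frac{c_\s^2+1-\gamma}{\gamma}\leq0\;.
\end{equation}
By (\ref{eq:Z}), $n_*^\gamma$ is concave in $(n^2,B^2)$. Hence $\tilde\veps=R(n^2,B^2)$, where $R$ is positive and concave on the open positive quadrant, with partial derivatives $R_1\geq0$ and $R_2>0$. From (\ref{eq:T}) we find
\begin{equation}
P^{ab}=\tilde P\perp^{ab}-2R_2\sum_AB^a_AB^b_A\;,\qquad \tilde P=2n^2R_1+2B^2R_2-R\;,
\end{equation}
so that
\begin{equation}\label{eq:M}
M(v,v)=2R_1n^2|v|^2+2R_2\sum_A|v\times B_A|^2\;.
\end{equation}
For $L=v\otimes k$ we have $\N(L)=0$, $\delta n=-n\,k\cdot v$ and $\delta B_A=k\times(v\times B_A)$. We insert these in (\ref{eq:Qexplicit}) and drop the term containing the Hessian of $R$, which is non-positive. This leaves
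\begin{equation}
\Q(v\otimes k)\leq2R_1n^2(k\cdot v)^2+2R_2\sum_A|k\times(v\times B_A)|^2\leq|k|^2M(v,v)\;,
\end{equation}
which is (C).

The energy condition follows from the same structure. Equation (\ref{eq:M}) gives $\veps+p_i>0$. If $\hat v$ is a unit eigenvector of $P^{ab}$ with eigenvalue $p_i$, then
\begin{equation}
\veps-p_i=2\big(R-n^2R_1-B^2R_2\big)+2R_2\sum_A(B_A\cdot\hat v)^2\;.
\end{equation}
Concavity gives $0<R(tn^2,tB^2)\leq R-(1-t)(n^2R_1+B^2R_2)$ for $0<t<1$. Letting $t\to0$ shows that the first bracket is non-negative, so $\veps-p_i>0$.

The explicit model (\ref{eq:model}) thus has properties (a)--(c) for any $\eta$ and $\zeta$, with the relaxation times $t_\s=\eta/(\alpha w)$ and $t_\b=\zeta/(\beta w)$. For example, if $c_\s^2\leq1/3$ we may take $\gamma=4/3$, the commonly used value $t_\s=5\eta/w$, and any $0<\beta\leq2/5$.

\section{Matching arbitrary relaxation times}\label{sec:match}

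We now remove the restriction that $G/w$ and $K/w$ be constants obeying (\ref{eq:range}). Let $\veps_0$ be a model of the form (\ref{eq:model}) with $\beta+\frac43\alpha<2-\gamma$. Its moduli $K_0=\beta w$ and $G_0=\alpha w$ satisfy (\ref{eq:linear}), and so do the prescribed moduli $K$ and $G$. The idea is to pass from one pair to the other so slowly, as a function of $\ln|x|$, that the medium always responds almost as a linear medium with intermediate moduli.

\subsection{A Local Modification}

We use $(\nu,\sbar,x)$ as coordinates, with $n=\nu e^y$. Throughout this subsection the functions $K$, $G$, $K_0$, $G_0$, $w$, $p$ and $c_\s$ are evaluated at $(\nu,\sbar)$, which ranges over a compact set $\mathcal K$. Define
\begin{equation}
\W=\tfrac12(K-K_0)y^2+(G-G_0)\tr E^2\;.
\end{equation}
Fix a smooth function $\psi_0$ with values in $[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $\delta,\ell\in(0,1)$, let
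\begin{equation}
\psi(x)=\psi_0\big(\delta\ln(|x|/\ell)\big)\;,\qquad \veps'=\veps_0+\psi\W\;.
\end{equation}
The function $\psi$ equals $1$ near $x=0$ and vanishes for $|x|\geq\ell$, where $\veps'=\veps_0$. Its first and second derivatives are $\mathcal O(\delta/|x|)$ and $\mathcal O(\delta/|x|^2)$, and therefore
\begin{equation}\label{eq:cutoff}
\partial_x(\psi\W)=\psi\,\partial_x\W+\mathcal O(\delta|x|)\;,\qquad
\partial_x^2(\psi\W)=\psi\,\partial_x^2\W+\mathcal O(\delta)\;.
\end{equation}
Here and below, the implied constants depend on $\mathcal K$ but not on $\delta$ or $\ell$.

Consider a state with $|x|\leq\ell$. Let $L_\s$ and $L_{\rm a}$ be the symmetric trace-free and antisymmetric parts of $L$. Under $F\to(1+tL)F$ at fixed $z$, the strain changes according to
\begin{equation}
y\to y-\ln\det(1+tL)\;,\qquad C\to\frac{(1+tL)C(1+tL)^T}{\det(1+tL)^{2/3}}\;.
\end{equation}
At $t=0$ we thus have $dx/dt=(-\tr L,L_\s)+\mathcal O(\ell|L|)$ and $d^2x/dt^2=\mathcal O(|L|^2)$. The term $\veps_\e(n,\sbar)$ in (\ref{eq:expand}) contributes $c_\s^2w(\tr L)^2-p\,\N(L)$ to $\Q$ at $x=0$. Combining (\ref{eq:expand}) and (\ref{eq:cutoff}), we find for the energy $\veps'$
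\begin{subequations}\label{eq:Qprime}
\begin{align}
\Q(L)&=(c_\s^2w+K_\psi)(\tr L)^2+2G_\psi|L_\s|^2-p\,\N(L)+\mathcal O(\delta+\ell)|L|^2\;,\\
\veps'&=\veps_\e(\nu,\sbar)+\mathcal O(\ell)\;,\qquad P^{ab}=p\perp^{ab}+\mathcal O(\ell)\;,\qquad M^{ab}=w\perp^{ab}+\mathcal O(\ell)\;,\\
\D\veps'&=K_\psi y^2+2G_\psi\tr E^2+\mathcal O(\delta+\ell)|x|^2\;,
\end{align}
\end{subequations}
where $K_\psi=(1-\psi)K_0+\psi K$ and $G_\psi=(1-\psi)G_0+\psi G$. Being convex combinations, these moduli are positive and satisfy (\ref{eq:linear}), with margins that are uniform on $\mathcal K$.

Since $\N(L)=\frac23(\tr L)^2-|L_\s|^2+|L_{\rm a}|^2$, the choice $\lambda=p+G_\psi$ gives
\begin{equation}
\Q+\lambda\N=\big(c_\s^2w+K_\psi+\tfrac23G_\psi\big)(\tr L)^2+G_\psi\big(|L_\s|^2+|L_{\rm a}|^2\big)+\mathcal O(\delta+\ell)|L|^2\;.
\end{equation}
For unit vectors $v$ and $k$ we have
\begin{equation}\label{eq:rankone}
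\Q(v\otimes k)=\big(c_\s^2w+K_\psi+\tfrac13G_\psi\big)(k\cdot v)^2+G_\psi+\mathcal O(\delta+\ell)\;,
\end{equation}
and the leading term is at most $c_\s^2w+K_\psi+\frac43G_\psi<w$. Finally, $|p|<\veps_\e$, by property (c) for $\veps_0$ at $x=0$.

It follows that, for all sufficiently small $\delta$ and $\ell$, the energy $\veps'$ satisfies (H), (C) and (c) for $(\nu,\sbar)\in\mathcal K$ and \emph{all} $x$. By the last line of (\ref{eq:Qprime}) it also satisfies
\begin{equation}\label{eq:mu}
\D\veps'\geq\mu\,\D\veps_0\;,\qquad \mu=\tfrac12\min\big(1,K/K_0,G/G_0\big)\;.
\end{equation}

\subsection{The Complete Energy}

Let $\varphi_m(\nu,\sbar)$, $m=1,2,\dots$, be a locally finite smooth partition of unity with compact supports $\mathcal K_m$. For each $m$, choose $\delta_m$ and $\ell_m$ as above, and call the resulting cut-off and energy $\psi_m$ and $\veps_m$. We define
\begin{equation}\label{eq:final}
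\veps=\sum_m\varphi_m\veps_m=\veps_0+\sum_m\varphi_m\psi_m\W\;.
\end{equation}
The $\varphi_m$ depend only on $z$, which is held fixed in (\ref{eq:T}) and (\ref{eq:forms}). In any given state, $\Q$, $M$ and $P^{ab}$ are therefore convex combinations of those belonging to the $\veps_m$. Conditions (H) and (C) are preserved by such combinations. So is (c), which says that $\veps\perp\pm P$ are positive definite.

Derivatives of $\varphi_m$ do appear in
\begin{equation}
nT=\partial_\sbar\veps_0+\sum_m\psi_m\,\partial_\sbar(\varphi_m\W)\;,\qquad
\D\veps=\sum_m\varphi_m\D\veps_m-\sum_my\,\nu\,(\partial_\nu\varphi_m)\,\psi_m\W\;.
\end{equation}
The $m$-th correction terms are $\mathcal O(\ell_m^2)$ and $\mathcal O(\ell_m|x|^2)$, respectively. They are supported in the compact set where $(\nu,\sbar)\in\mathcal K_m$ and $|x|\leq1$. On this set $\partial_\sbar\veps_0$ and $\mu\D\veps_0/|x|^2$ have positive lower bounds. We may decrease $\ell_m$, without affecting the previous estimates, until the corrections are bounded in magnitude by $2^{-m-1}\partial_\sbar\veps_0$ and $2^{-m-1}\mu\D\veps_0$. Summing, and using (\ref{eq:mu}), we get
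\begin{equation}
nT\geq\tfrac12\partial_\sbar\veps_0>0\;,\qquad \D\veps\geq\tfrac12\mu\,\D\veps_0\;.
\end{equation}
Property (b) follows as in Sec.~\ref{sec:explicit}, and property (a) follows from Sec.~\ref{sec:hyp}.

Near any point with $x=0$, only finitely many $\varphi_m$ are non-zero and the corresponding $\psi_m$ equal unity. Hence
\begin{equation}\label{eq:quadratic}
\veps=\veps_\e(n,\sbar)+\tfrac12Ky^2+G\tr E^2+\mathcal O(|x|^3)\;,
\end{equation}
now with the prescribed moduli.

\subsection{Evolution Along a Worldline}

Suppose that $\int|D_au_b|\,d\tau$ is finite on a worldline segment, followed towards the future. From $\dot n=-n\theta$, the density stays between two positive constants $n_-$ and $n_+$. The energy equation and (c) give $|\dot\veps|\leq{\rm const}\times\veps\,|D_au_b|$, so $\veps$ is bounded.

The entropy per particle does not fall below its initial value $\sbar_-$. It is also bounded above, because $\veps_\e(n_-,\sbar)\leq\veps$ and $\veps_\e\to\infty$ as $\sbar\to\infty$. Finally, wherever $|x|\geq1$ we have
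\begin{equation}
\veps=\veps_0\geq\veps_\e\big(n_-\Phi^{1/\gamma},\sbar_-\big)\;.
\end{equation}
Being convex and increasing in the density, $\veps_\e$ is unbounded. Hence $\Phi$ is bounded, and so is $|x|$. This proves (d), both for (\ref{eq:final}) and for the explicit model (\ref{eq:model}).

\section{Model comparison}\label{sec:compare}

\subsection{Cattaneo-type Equations}\label{sec:cattaneo}

Consider linear perturbations of an equilibrium with $x=0$ and $D_au_b=0$. Equations (\ref{eq:P}) and (\ref{eq:quadratic}) give, to first order,
\begin{equation}
\veps=\veps_\e\;,\qquad P^{ab}=(p+\chi)\perp^{ab}+\chi^{ab}\;,\qquad \chi=Ky\;,\qquad \chi_{ab}=-2GE_{ab}\;.
\end{equation}
The relaxation laws (\ref{eq:relaxST}) reduce to
\begin{equation}
\dot y=-\theta-\frac{\chi}{\zeta}\;,\qquad \dot E_{ab}=\sigma_{ab}+\frac{\chi_{ab}}{2\eta}\;.
\end{equation}
The background moduli are constant along the worldlines, so these are precisely Eqs.~(\ref{eq:cattaneo}) with $t_\b=\zeta/K$ and $t_\s=\eta/G$. This is property (e), and it completes the proof of the result stated in Sec.~\ref{sec:statement}.

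We can now see why the entropy production in \cite{CAC} has no definite sign. Integrating the bulk equation gives the memory kernel used there,
\begin{equation}
\chi(\tau)=-\frac{\zeta}{t_\b}\int_{-\infty}^\tau e^{-(\tau-\tau')/t_\b}\,\theta(\tau')\,d\tau'\;,
\end{equation}
and the production rate used there is $-\chi\theta/T$. By (\ref{eq:cattaneo}), to quadratic order,
\begin{equation}
-\chi\theta=\frac{\chi^2}{\zeta}+\frac{d}{d\tau}\Big(\frac{\chi^2}{2K}\Big)\;.
\end{equation}
The first term is the true dissipation (\ref{eq:second}). The second is the rate of change of the energy stored in the strain, which can be given back to the flow.

The same distinction can be made non-linearly. Define $\hat\sbar\geq\sbar$ by $\veps_\e(n,\hat\sbar)=\veps$. Our Lagrangian is then $\Lambda=-\veps_\e(n,\hat\sbar)$, with an entropy three-form of normalization $n\hat\sbar$ that depends on $g^{AB}$, as in \cite{AC}, and on $z$. The second law holds for $\sbar$, but need not hold for $\hat\sbar$.

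\subsection{Example: A conformal fluid}

Let $\veps_\e\propto(n\sbar)^{4/3}$, and let $\eta$ be a function of the entropy density alone. There is no bulk viscosity, and linear causality requires $\alpha=\eta/(t_\s w)\leq1/2$. We take $\gamma=4/3$, $\beta=0$ and any constant $0<\alpha\leq1/2$. Then $a_1=a_3=0$, the variable $y$ drops out, and
\begin{equation}
\veps=\veps_\e\Big(1-2\alpha+\tfrac23\alpha\tr C\Big)\;,\qquad
P^{ab}=\tfrac13\veps\perp^{ab}+\chi^{ab}\;,\qquad \chi^{ab}=-\tfrac43\alpha\,\veps_\e\,C^{\langle ab\rangle}\;.
\end{equation}
The proofs of (H), (C) and (c) needed only $a_2>0$ and non-negative weights, and $a_1,a_3>0$ served only to control $y$. Properties (a)--(e) therefore hold with $x=E$. For $\alpha=1/2$ the energy is that of the solid in \cite{KS}, with vanishing bag constant.

To see which stresses occur, consider
\begin{equation}\label{eq:J}
J^{ab}\equiv\veps\perp^{ab}-\tfrac32\chi^{ab}=\veps_\e\big[(1-2\alpha)\perp^{ab}+2\alpha C^{ab}\big]\;.
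\end{equation}
Its eigenvalues are $\frac32(\veps-p_i)$. Since $\sum_ip_i=\veps$, they are all positive if and only if $|p_i|<\veps$ for all $i$. Conversely, given any positive definite $J^{ab}$, we can recover $\veps_\e$ from
\begin{equation}\label{eq:invert}
\det\big[J-(1-2\alpha)\veps_\e\big]=(2\alpha\veps_\e)^3\;,
\end{equation}
where the matrix in brackets must be positive definite. For $\alpha<1/2$, the left-hand side decreases from $\det J$ to zero on the allowed interval of $\veps_\e$, while the right-hand side increases from zero. For $\alpha=1/2$ the left-hand side is constant. In both cases there is a unique root, which is simple and hence smooth in $J$. Equation (\ref{eq:J}) then determines $C^{ab}$. Thus $(\veps_\e,C^{ab})\mapsto(\veps,\chi^{ab})$ is a diffeomorphism onto the \emph{entire} interior of the region allowed by the dominant energy condition.

We can use this to eliminate the matter space. Here $n\sbar T=4\veps/3$, so (\ref{eq:second}) gives $\dot\veps_\e/\veps_\e=-\frac43\theta+\chi_{cd}\chi^{cd}/(2\eta\veps)$. With $G_*=\frac23[\veps-(1-2\alpha)\veps_\e]$ we have $2\alpha\veps_\e C^{ab}=\frac32(G_*\perp^{ab}-\chi^{ab})$. Differentiating, using (\ref{eq:relaxST}) and taking the trace-free part, we arrive at
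\begin{equation}\label{eq:conformal}
\begin{split}
\dot\chi^{\langle ab\rangle}+\frac{G_*}{\eta}\big(\chi^{ab}+2\eta\sigma^{ab}\big)={}&-\tfrac43\theta\chi^{ab}+2\chi^{c\langle a}\big(\sigma_c{}^{b\rangle}+\varpi_c{}^{b\rangle}\big)\\
&+\frac1\eta\Big(\chi^{c\langle a}\chi_c{}^{b\rangle}+\frac{\chi_{cd}\chi^{cd}}{2\veps}\chi^{ab}\Big)\;.
\end{split}
\end{equation}
Together with $\nabla_bT^{ab}=0$ and (\ref{eq:invert}), this is a closed theory of MIS type for $(\veps,u^a,\chi^{ab})$. It is causal and locally well-posed whenever $|p_i|<\veps$, and a flow with integrable velocity gradients cannot leave this region. By contrast, the dominant energy condition does not in general imply causality for the theories studied in \cite{Cordeiro}.

\subsection{Example: Several viscous fluids}

Finally, consider any number of fluids without entrainment, so that $\Lambda=-\sum_\x\veps_\x$. Each has its own matter space, its own internal variables and an energy of the kind constructed above. We couple them through resistive forces of the usual Onsager form,
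\begin{equation}
\nabla^bT^\x_{ab}=R^\x_a=-\sum_{\y\neq\x}\mathcal R^{\x\y}_{ab}\,\Delta^b_{\x\y}\;,\qquad
\Delta^a_{\x\y}=\frac{u^a_\x}{T_\x}-\frac{u^a_\y}{T_\y}\;.
\end{equation}
The $\mathcal R^{\x\y}_{ab}=\mathcal R^{\y\x}_{ab}$ are symmetric positive definite tensors, depending smoothly on the states but not on their derivatives. Since $\sum_\x R^\x_a=0$, the total stress-energy tensor is conserved. The right-hand side of (\ref{eq:second}) acquires the term $-u^a_\x R^\x_a$, and the total entropy production becomes
\begin{equation}
\Gamma_\s=\sum_\x\frac1{T_\x}\Big(\frac{\chi_\x^2}{\zeta_\x}+\frac{\chi^\x_{ab}\chi_\x^{ab}}{2\eta_\x}\Big)+\sum_{\x<\y}\mathcal R^{\x\y}_{ab}\Delta^a_{\x\y}\Delta^b_{\x\y}\geq0\;.
\end{equation}
The forces change only the source terms in (\ref{eq:system}). The principal part is a direct sum of blocks, each of which is definite on every spacelike hypersurface. Property (a) and the second law therefore hold for arbitrary strains, temperature differences and relative velocities. The dominant energy condition holds as well, since it is preserved under sums.

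This allows for heat conduction. Take two fluids, and let $\y$ be a gas of thermal excitations at zero chemical potential, so that $dp_\y=w_\y\,dT_\y/T_\y$. Linearize about a homogeneous state with a common velocity and temperature $T$, in which $\mathcal R_{ab}=r\perp_{ab}+r'u_au_b$. For the heat flux $q^a=w_\y(u^a_\y-u^a_\x)$, the momentum equation of fluid $\y$ becomes
\begin{equation}
t_q\dot q_a+q_a=-\kappa\big(D_aT_\y+T\dot u^\x_a\big)-t_q\big(D_a\chi_\y+D^b\chi^\y_{ab}\big)\;,\qquad
\kappa=\frac{w_\y^2}{r}\;,\quad t_q=\frac{w_\y T}{r}\;.
\end{equation}
This is a Cattaneo law, with a coupling between heat flux and viscous stress of the MIS type.

\section{Conclusions and final remarks}

We have shown that every strictly causal pair of linear Cattaneo equations for bulk and shear viscosity, with an equation of state obeying (\ref{eq:eos}), is the limit of a non-linear matter-space model that is causal and symmetric hyperbolic in all states. The model satisfies the second law and the dominant energy condition without approximation. Compared with \cite{CAC}, causality is proved for the non-linear equations and the second law no longer relies on short relaxation times. Compared with \cite{Gavassino}, the result includes shear viscosity, general equations of state and the full open range of linearly causal relaxation times.

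The result has several limitations. First, we match only the linear response. The non-linear terms are fixed by the construction and need not agree with those of a given microscopic theory. For instance, the $\chi\sigma$ coupling in (\ref{eq:conformal}) has the opposite sign to that of the 14-moment approximation to kinetic theory \cite{DNMR}. Second, the construction of Sec.~\ref{sec:match} is an existence proof, and the prescribed moduli may apply only in a very small range of strains. For applications, the closed forms (\ref{eq:model}) and (\ref{eq:conformal}) are the useful ones. Third, the relaxation laws are a closure, and do not follow from the action. Fourth, we have considered regular solutions with $n>0$, and make no claim about shocks or vacuum boundaries.

Heat conduction and diffusion enter here only through mixtures without entrainment. It remains open whether a similar completion exists for MIS theory with general heat-flux coefficients, or for the entrained multi-fluids needed to describe superfluid neutron stars. In both cases the principal part no longer separates into single-fluid blocks, and a further idea seems to be required.

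\begin{thebibliography}{99}

\bibitem{HL85} W.~A. Hiscock and L.~Lindblom, Phys. Rev. D \textbf{31}, 725 (1985).
\bibitem{Muller} I.~M\"uller, Z. Phys. \textbf{198}, 329 (1967).
\bibitem{IS} W.~Israel and J.~M. Stewart, Ann. Phys. \textbf{118}, 341 (1979).
\bibitem{HL83} W.~A. Hiscock and L.~Lindblom, Ann. Phys. \textbf{151}, 466 (1983).
\bibitem{GL} R.~Geroch and L.~Lindblom, Phys. Rev. D \textbf{41}, 1855 (1990).
\bibitem{Kovtun} P.~Kovtun, JHEP \textbf{10}, 034 (2019).
\bibitem{BDN} F.~S. Bemfica, M.~M. Disconzi and J.~Noronha, Phys. Rev. X \textbf{12}, 021044 (2022).
\bibitem{BDHNR} F.~S. Bemfica, M.~M. Disconzi, V.~Hoang, J.~Noronha and M.~Radosz, Phys. Rev. Lett. \textbf{126}, 222301 (2021).
\bibitem{Plumberg} C.~Plumberg, D.~Almaalol, T.~Dore, J.~Noronha and J.~Noronha-Hostler, Phys. Rev. C \textbf{105}, L061901 (2022).
\bibitem{Cordeiro} I.~Cordeiro, E.~Speranza, F.~S. Bemfica, M.~M. Disconzi and J.~Noronha, \emph{Nonlinear causality and strong hyperbolicity of Einstein-Israel-Stewart theories of transient relativistic fluid dynamics}, arXiv:2607.05639.
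\bibitem{Chiu} C.~Chiu, G.~Denicol, M.~Luzum and C.~Shen, \emph{A resummed hydrodynamic description of relativistic heavy-ion collisions}, arXiv:2508.05292.
\bibitem{Gavassino} L.~Gavassino, \emph{Extending Israel-Stewart theory: Causal bulk viscosity at large gradients}, arXiv:2501.12543.
\bibitem{AC} N.~Andersson and G.~L. Comer, Class. Quantum Grav. \textbf{32}, 075008 (2015).
\bibitem{CAC} T.~Celora, N.~Andersson and G.~L. Comer, \emph{Linearizing a non-linear formulation for general relativistic dissipative fluids}, arXiv:2008.00945.
\bibitem{CACH} G.~L. Comer, N.~Andersson, T.~Celora and I.~Hawke, \emph{Action based approach to dissipative relativistic fluid systems}, arXiv:2606.17686.
\bibitem{Eckart48} C.~Eckart, Phys. Rev. \textbf{73}, 373 (1948).
\bibitem{Oldroyd} J.~G. Oldroyd, Proc. R. Soc. Lond. A \textbf{200}, 523 (1950).
\bibitem{FS} M.~Fukuma and Y.~Sakatani, \emph{Relativistic viscoelastic fluid mechanics}, arXiv:1104.1416.
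\bibitem{RPDF} E.~Romenski, I.~Peshkov, M.~Dumbser and F.~Fambri, \emph{A new continuum model for general relativistic viscous heat-conducting media}, arXiv:1910.03298.
\bibitem{Ball} J.~M. Ball, Arch. Ration. Mech. Anal. \textbf{63}, 337 (1977).
\bibitem{BS} R.~Beig and B.~G. Schmidt, Class. Quantum Grav. \textbf{20}, 889 (2003).
\bibitem{LeFloch} P.~G. LeFloch, \emph{A theory of nonlinear relativistic elastodynamics with shocks, cavitation, and rank loss}, arXiv:2611.40066.
\bibitem{Boyaval} S.~Boyaval, ESAIM Math. Model. Numer. Anal. \textbf{55}, 807 (2021).
\bibitem{KS} M.~Karlovini and L.~Samuelsson, \emph{Elastic stars in general relativity: III. Stiff ultrarigid exact solutions}, arXiv:gr-qc/0401115.
\bibitem{Natario} J.~Nat\'ario, \emph{Rigid elastic solids in relativity}, arXiv:1912.08221.
\bibitem{CQ} B.~Carter and H.~Quintana, Proc. R. Soc. Lond. A \textbf{331}, 57 (1972).
\bibitem{Kato} T.~Kato, Arch. Ration. Mech. Anal. \textbf{58}, 181 (1975).
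\bibitem{FM} A.~E. Fischer and J.~E. Marsden, Commun. Math. Phys. \textbf{28}, 1 (1972).
\bibitem{DNMR} G.~S. Denicol, H.~Niemi, E.~Moln\'ar and D.~H. Rischke, Phys. Rev. D \textbf{85}, 114047 (2012).

\end{thebibliography}

\end{document}
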